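# Crouzeix–Raviart element for viscous flow on manifolds from edge lengths alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discretize the Stokes and Navier–Stokes equations on a closed Riemannian manifold with Crouzeix–Raviart velocities and piecewise constant pressures on a piecewise flat approximation. The matrices depend only on the edge lengths. No penalty or normal vector is used, and the velocity is divergence free in each element. For the Stokes problem we prove first order convergence in the energy norm, and second order convergence of the eigenvalues and of the velocity in $L^2$. For smooth Navier–Stokes flow we prove first order convergence. These results hold in every dimension on shape regular meshes. On surfaces they require no condition on the angles or relative sizes of the triangles: on an inscribed triangulation with largest circumradius $R$, the errors are $O(R)$ and $O(R^2)$. A Schwarz lantern shows that no method based on edge lengths can improve the eigenvalue rate or replace $R$ by the mesh size.

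**AMS subject classifications.** 65N30, 65N15, 76D07, 58J05

**Key words.** Surface Stokes equations, Crouzeix–Raviart element, Regge calculus, angle defect, circumradius condition, Killing fields.

## 1. Introduction

Viscous flow along a curved surface is a basic model for membranes and thin geophysical layers. It is harder to discretize than the scalar Laplace–Beltrami equation [8], because continuity and tangentiality of the velocity conflict on a polyhedral surface. Known remedies include $H(\mathrm{div})$-conforming elements with interior penalties [2, 16], elements glued by Piola maps [7, 15], and virtual elements [12].

Guo [11] carried the Crouzeix–Raviart element [6] to surfaces for the scalar equation, and named the surface Stokes and Navier–Stokes equations as the intended application. Stein et al. [24] assembled its vector version from edge lengths and observed convergence in experiments. Mehlmann [17] proved optimal estimates for the vector Laplacian. Chowdhury and Mehlmann [5] recently treated the Stokes problem on shape regular, quasi-uniform meshes. They add a jump penalty, since Korn's inequality fails for this element.

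The analyses of surface Stokes methods known to us use an embedding or the exact metric, and they assume shape regularity. This paper removes both restrictions.

Our first aim is a method that needs only edge lengths, in any dimension. Piecewise flat metrics are known to suffice for Hodge Laplacians [25], which can be formulated without a connection. The viscous stress involves the Levi-Civita connection, whereas the Christoffel symbols of a piecewise flat metric vanish in every simplex. We write the viscous form as a Dirichlet energy minus a Ricci term and compute the latter from angle defects. The resulting scheme has the stencil of the flat element and needs no discrete Korn inequality. We prove
$$\|u-u_h\|+\rho\|\nabla u-\nabla_hu_h\|+\rho\|p-p_h\|\le C\rho^2\|f\| ,$$
where $\rho$ is the mesh size. We also show that the eigenvalues converge at second order, which allows the Killing fields to be identified.

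Our second aim is to dispense with shape regularity on surfaces. For an arbitrary inscribed triangulation we prove the same estimate with $\rho$ equal to the largest circumradius. This is the quantity that governs scalar problems in the plane [13, 14]. The result covers Delaunay meshes of point sets with no lower bound on their spacing, and meshes extracted from level sets. The difficulty is that the usual edge-by-edge bounds blow up on thin triangles. We replace them by a cancellation among the three edges (Lemma 4.1), and we use the vanishing of torsion to gain an order in the connection error (Lemma 4.5).

Several ingredients come from earlier work. The curvature form of the viscous operator is classical; see [18, 19]. Angle defects go back to Regge [22] and to [3], and were combined with Crouzeix–Raviart one-forms in [23]. For $n=2$ our interpolation operator is that of [5]. The functional $\Lambda$ below and its relation to angle defects follow the distributional connections and curvatures of [1, 9, 10]. The estimates we need for it are proved here.

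Section 2 states the problem and Section 3 the method. Section 4 contains the error analysis. Section 5 treats Killing fields and the Navier–Stokes equations, Section 6 proves sharpness, and Section 7 concludes.

## 2. Preliminary

### 2.1. Notation

Let $(\Gamma,g)$ be a smooth, closed, connected, oriented Riemannian manifold of dimension $n\ge2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of tensor fields, $\|\cdot\|_s$ for the $H^s$ norm, and $\|\cdot\|_\omega$ for the $L^2$ norm on a subset $\omega$. The pointwise product is $\langle\cdot,\cdot\rangle$. For differential forms with vector or matrix values, $\langle a\wedge b\rangle$ combines the wedge product with the product of the values.

For a vector field $u$, let $\nabla u$ be the endomorphism $X\mapsto\nabla_Xu$ and $\operatorname{Def}u$ its symmetric part. When $n=2$, the Ricci tensor $\operatorname{Ric}$ is multiplication by the Gauss curvature $K$.

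### 2.2. Model problem

Given $\alpha>0$ and $f\in L^2$, the Stokes problem is
$$-2\operatorname{div}\operatorname{Def}u+\alpha u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad (p,1)=0. \tag{2.1}$$
The case $\alpha=0$ is treated in Section 5. Commuting derivatives gives
$$2(\operatorname{Def}u,\operatorname{Def}v)=a(u,v)+(\operatorname{div}u,\operatorname{div}v),\qquad a(u,v):=(\nabla u,\nabla v)-(\operatorname{Ric}u,v).$$
On divergence free fields, therefore, $-2\operatorname{div}\operatorname{Def}=\nabla^*\nabla-\operatorname{Ric}$, the form $a$ is nonnegative, and $b:=a+\alpha(\cdot,\cdot)$ is coercive in $H^1$. So (2.1) is uniquely solvable. Its divergence is $\Delta p=\operatorname{div}(f+2\operatorname{Ric}u)$, and elliptic regularity gives
$$\|u\|_2+\|p\|_1\le C\|f\|. \tag{2.2}$$
Let $0\le\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $a$ on divergence free fields. The eigenvalue zero corresponds to the space $\mathcal K$ of Killing fields.

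## 3. The nonconforming finite element method

### 3.1. Approximate manifold

Let $\Gamma_h$ be a finite simplicial complex whose $n$-simplices $T$ are Euclidean simplices with prescribed edge lengths. Let $\Phi:\Gamma_h\to\Gamma$ be a homeomorphism that is a smooth embedding on each closed simplex. We identify points through $\Phi$.

On each $T$ choose positively oriented Cartesian coordinates. If $n=2$, take the first axis parallel to a longest edge. Let $\partial$ denote the derivative in these coordinates and $G$ the matrix of $\Phi^*g$. Put $h_T=\operatorname{diam}T$ and $\varepsilon_T=\max_T|G-I|$.

**Definition 3.1.** Fix $C_0$. The mesh is *$\rho$-admissible* if $|\partial G|\le C_0\rho$ on every $T$ and one of the following holds.

**(A)** Every $T$ has $h_T\le\rho$, inradius at least $h_T/C_0$, and $\varepsilon_T\le C_0h_T^2$. In this case we set $R_T=h_T$.

**(B)** The dimension is $n=2$, every $T$ has circumradius $R_T\le\rho$ and $\varepsilon_T\le C_0\rho^2$, and the function $\mu|_T=\varepsilon_T/R_T$ satisfies
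$$\|\mu\varphi\|\le C_0\rho\|\varphi\|_1\qquad\text{for all }\varphi\in H^1(\Gamma). \tag{3.1}$$

In case (A) we define $\mu$ in the same way, and (3.1) is automatic. Throughout, $\rho$ is sufficiently small. This threshold and the constants in $\lesssim$ and $O(\cdot)$ depend only on $(\Gamma,g)$, $C_0$ and $\alpha$.

**Lemma 3.2.** Let $\Gamma$ be a submanifold of a Euclidean space, and let $\Gamma_h$ be a polyhedron near it for which the closest point map $\Phi$ is a homeomorphism onto $\Gamma$. Let $d_T$ be the largest distance from a point of $T$ to $\Gamma$. Let $\gamma_T$ be the largest component normal to $\Gamma$ of a unit vector tangent to $T$.

(i) If the vertices lie on $\Gamma$ and the mesh is shape regular, then (A) holds with $\rho=\max h_T$. This remains true if the edge lengths are changed by relative amounts $O(h_T^2)$, for instance to geodesic distances.

(ii) If $n=2$ and the vertices lie on $\Gamma$, then (B) holds with $\rho=\max R_T$ and with $C_0$ depending only on $\Gamma$.

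(iii) Let $n=2$, $R_T\le\rho$, $d_T\lesssim\rho^2$ and $\gamma_T\lesssim\rho$. If each ball of radius $\rho$ meets a bounded number of triangles and $h_T\ge\exp(-\rho^{-2})$, then (B) holds.

*Proof.* Put $w=x-\Phi(x)$, and let $P^\perp$ be the normal projection at $\Phi(x)$. Then $D\Phi=I-P^\perp+E(x)w$ with $E$ smooth. For a unit vector $e$ tangent to $T$ it follows that $G(e,e)=1-|P^\perp e|^2$ plus a smooth term linear in $w$, and that $|\partial_ew|\lesssim\gamma_T+d_T$. Hence
$$\varepsilon_T\lesssim\gamma_T^2+d_T,\qquad |\partial G|\lesssim\gamma_T+d_T .$$

If the vertices lie on $\Gamma$, then $d_T\lesssim h_T^2$ and the unit edge vectors have normal components $O(h_T)$. Shape regularity then gives $\gamma_T\lesssim h_T$. It also shows that the stated change of lengths alters the flat metric by a constant matrix of size $O(h_T^2)$. This proves (i).

In any triangle the middle side has length at least $h_T/2$, so the sine of the opposite angle is at least $h_T/(4R_T)$. Expanding $e$ in the two edges at that angle gives $\gamma_T\lesssim R_T$. Thus $\mu\lesssim R_T$, and (ii) follows.

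For (iii), let $B_T$ be the geodesic ball of radius $4\rho$ about a point of $\Phi(T)$. The standard logarithmic bound for means over concentric discs gives
$$h_T^{-2}\|\varphi\|_T^2\lesssim\rho^{-2}\|\varphi\|_{B_T}^2+\log(8\rho/h_T)\|\nabla\varphi\|_{B_T}^2 .$$
Since $\mu\lesssim\rho^2/h_T$ and the balls have bounded overlap, summation yields (3.1). ∎

**Remark 3.3.** By Nash's embedding theorem, (i) applies to every $(\Gamma,g)$. Part (ii) applies with $\rho\le h$ to the restricted Delaunay triangulation of any $h$-dense set in general position on a surface in $\mathbb R^3$, for small $h$ [4, Chapter 13]. Part (iii) covers shape regular, quasi-uniform meshes with vertices $O(h^2)$ off the surface, as used in [11]. It also covers the level set meshes of [20], which satisfy a maximum angle condition, provided no triangle is exponentially small.

On $T$ write $G=A^{\mathsf T}A$, with $A$ upper triangular with positive diagonal. Then $\theta=A\,dx$ is an orthonormal coframe of $\Gamma$, with dual frame $(e_k)$. *We represent tensors on $\Gamma$ by their components in this frame.* This identifies the tangent spaces of $\Gamma$ and $T$ isometrically. Identification by $D\Phi$ or by the Piola map differs by a factor $I+O(\rho^2)$ with derivative $O(\rho)$, and leads to the same estimates.

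### 3.2. The Crouzeix–Raviart method

Two simplices sharing a facet $F$ can be unfolded into $\mathbb R^n$. Let $V_h$ consist of the piecewise affine vector fields whose two values at the barycenter $x_F$ of every facet agree after unfolding. Let $M_h$ be the piecewise constant functions with mean zero on $\Gamma_h$.

We write $\nabla_h$ and $\operatorname{div}_h$ for the flat elementwise operators, $(\cdot,\cdot)_h$ for the $L^2(\Gamma_h)$ product, and
$$\|v\|_h^2=\|\nabla_hv\|^2+\|v\|^2,\qquad Z_h=\{v\in V_h:\operatorname{div}_hv=0\}.$$

A *hinge* $\zeta$ is a simplex of dimension $n-2$. Its angle defect $\delta_\zeta$ is $2\pi$ minus the sum of the dihedral angles at $\zeta$. In case (A) we discretize the Ricci term by
$$c_h(v,w)=\sum_\zeta\frac{\delta_\zeta}{k_\zeta}\sum_{T\supset\zeta}\int_\zeta\langle P_\zeta\, v|_T,\,w|_T\rangle . \tag{3.2}$$
Here $k_\zeta$ is the number of simplices containing $\zeta$, and $P_\zeta$ is the flat projection in $T$ onto the plane normal to $\zeta$.

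In case (B) an angle defect may be much larger than the area around its vertex, so we first smooth the defects by one scalar solve. Let $\kappa_h$ be the continuous piecewise linear function such that
$$(\kappa_h,\chi)_h+\rho^2(\nabla_h\kappa_h,\nabla_h\chi)_h=\sum_\zeta\delta_\zeta\chi(\zeta) \tag{3.3}$$
for all continuous piecewise linear $\chi$. Let $K_h$ be $\kappa_h$ truncated to $[-\rho^{-3/2},\rho^{-3/2}]$, and set $c_h(v,w)=(K_hv,w)_h$.

In both cases put
$$a_h(v,w)=(\nabla_hv,\nabla_hw)_h-c_h(v,w),\qquad b_h=a_h+\alpha(\cdot,\cdot)_h .$$
The method seeks $(u_h,p_h)\in V_h\times M_h$ with
$$b_h(u_h,v)-(p_h,\operatorname{div}_hv)_h=(f,v)_h,\qquad(q,\operatorname{div}_hu_h)_h=0 \tag{3.4}$$
for all $(v,q)\in V_h\times M_h$. Since $(1,\operatorname{div}_hv)_h=0$ on $V_h$, the second equation says that $u_h\in Z_h$. The map $\Phi$ enters only through the load.

Let $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ be the eigenvalues of $a_h$ on $Z_h$ relative to $(\cdot,\cdot)_h$, with $\lambda_{k,h}=\infty$ for $k>\dim Z_h$.

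## 4. A priori error estimates

### 4.1. Frames and facet maps

We have $|A-I|\lesssim\varepsilon_T$ and $|\partial A|\lesssim\rho$. The connection form $\omega$ is the skew matrix of one-forms determined by $d\theta+\omega\wedge\theta=0$. Thus
$$|\omega|\lesssim\rho,\qquad\nabla u=(\partial u+\omega u)A^{-1},\qquad \mathrm{vol}=\det A\,dx, \tag{4.1}$$
where $\omega u$ is the matrix with columns $\omega(\partial_k)u$. In particular $|\partial S-\nabla S|\lesssim\rho(|S|+|\nabla S|)$ for every tensor $S$, and $(v,w)_h=(v,w)+O(\rho^2\|v\|\|w\|)$. Applying (3.1) to $|S|$ gives $\|\mu S\|\lesssim\rho\|S\|_1$.

A bar denotes the mean over $T$. On a simplex of any shape,
$$\|\varphi-\bar\varphi\|_T\le h_T\|\partial\varphi\|_T,\qquad\frac1{|F|}\int_F|\varphi|\le\frac1{|T|}\int_T\big(|\varphi|+h_T|\partial\varphi|\big). \tag{4.2}$$
The first is the Poincaré inequality for convex sets. The second follows from the divergence theorem for $|\varphi|(x-x_0)$, where $x_0$ is the vertex opposite $F$.

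For a unit vector $\nu$ define
$$N=\frac{A^{-\mathsf T}\nu}{|A^{-\mathsf T}\nu|},\qquad B=A(I-\nu\otimes\nu)+N\otimes\nu,\qquad j=\det B .$$
Let $B=QU$ be the polar decomposition, with $Q$ a rotation, and put $\beta=\log Q$. Then $B,Q,U,\beta,j$ are smooth in $(A,\nu)$ and even in $\nu$. At $A=I$ we have $B=Q=I$. Moreover $Q\nu=N$ and $jN=(\operatorname{cof}A)\nu$.

On a facet $F\subset T$ we always take $\nu$ to be the flat outward normal. Then $N$ is the outward unit normal for $g$, and $j$ is the ratio of the two facet measures. The map $B$ equals $D\Phi$ along $F$ and sends normal to normal. Hence, as maps from the unfolded pair of simplices to $T\Gamma$, *$B$ and $Q$ are the same from both sides of $F$*. We call such quantities single valued.

In case (B), number the edges $F_1,F_2,F_3$, with lengths $\ell_1=h_T,\ell_2,\ell_3$, so that $F_1$ is parallel to the first axis. Write $\nu=(\sin t,-\cos t)$, with $t=t_i$ on $F_i$. Then $\sin t_1=0$, and for $\{i,k\}=\{2,3\}$,
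$$|\sin t_i|=\frac{\ell_k}{2R_T}=\frac{2|T|}{\ell_1\ell_i}. \tag{4.3}$$
Since $A$ is upper triangular, $Q=I$ when $\sin t=0$. Therefore $|Q-I|\lesssim\varepsilon_T|\sin t|$.

### 4.2. Two inequalities on a single element

An *odd coefficient of order $k\ge1$* is a fixed smooth function $\Theta(A,\nu)$ that is odd in $\nu$ and vanishes to order $k$ at $A=I$.

**Lemma 4.1.** If $\Theta$ is an odd coefficient of order $k$ and $\varphi\in W^{1,1}(T)$, then
$$\Big|\int_{\partial T}\Theta\varphi\,ds\Big|\lesssim\rho^{2k-2}\int_T\big((\mu+\rho)|\varphi|+\rho^2|\partial\varphi|\big).$$

*Proof.* In case (A) this follows from (4.2). In case (B), let $\Theta_0(x)$ and $\Theta_1(x)$ be the values of $\Theta$ and $\partial_t\Theta$ at $t=0$. They are $O(\varepsilon_T^k)$, with gradients $O(\varepsilon_T^{k-1}\rho)$. The difference $\Theta-\Theta_0\cos t-\Theta_1\sin t$ vanishes to second order at $t=0$ and, by oddness, at $t=\pi$. It is therefore $O(\varepsilon_T^k\sin^2t)$.

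The linear part contributes $\int_{\partial T}\varphi(\Theta_0dx_1+\Theta_1dx_2)$, which satisfies the bound by Stokes' theorem. The remainder vanishes on $F_1$. On the other two edges, (4.3) gives $\ell_i\sin^2t_i/|T|\le1/R_T$. By (4.2), the remainder contributes at most
$$C\varepsilon_T^kR_T^{-1}\int_T(|\varphi|+h_T|\partial\varphi|).$$
Since $h_T\le2R_T$, this proves the lemma. ∎

**Lemma 4.2.** For a matrix field $\sigma\in H^1(T)$ and an affine vector field $v$,
$$\Big|\sum_{F\subset T}\int_F\langle\sigma\nu,\,v-Qv(x_F)\rangle\,ds\Big|\lesssim\big(\rho\|\sigma\|_{H^1(T)}+\|\mu\sigma\|_T\big)\|v\|_{H^1(T)} .$$

*Proof.* Put $v_i=v(x_{F_i})$, and on $F_i$ split
$$v-Qv_i=(v-v_i)+(I-Q)v_1+(I-Q)(v_i-v_1).$$
We use the bound
$$|x_{F_i}-x_{F_1}|\,|F_i|/|T|\lesssim R_T/h_T. \tag{4.4}$$
It is clear in case (A). In case (B) the left side, for $i>1$, is $\ell_2\ell_3/(2|T|)=2R_T/h_T$.

In the first part we may replace $\sigma$ by $\sigma'=\sigma-\bar\sigma$, because $v-v_i$ has mean zero on $F_i$. This part then equals
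$$\int_{\partial T}\langle\sigma'\nu,v-v_1\rangle-\sum_{i>1}\int_{F_i}\langle\sigma'\nu,v_i-v_1\rangle .$$
By the divergence theorem, (4.2) and (4.4), it is $O(R_T\|\partial\sigma\|_T\|\partial v\|_T)$.

The second part is bounded by Lemma 4.1 with $k=1$, since $|T|^{1/2}|v_1|\lesssim\|v\|_T$.

For the third part, note that $|I-Q|\lesssim\varepsilon_Th_T/R_T$ on every facet. In case (B) this follows from (4.3). By (4.2) and (4.4), the third part is $O(\varepsilon_T\|\sigma\|_{H^1(T)}\|\partial v\|_T)$. ∎

### 4.3. The nonconforming interpolation

For a vector field $u\in H^1(\Gamma)$ define $\Pi u\in V_h$ by
$$\Pi u(x_F)=\frac1{|F|}\int_FjQ^{\mathsf T}u\,ds .$$
This is well defined because $j$ and $Q$ are single valued.

**Lemma 4.3.** We have $(\operatorname{div}_h\Pi u,q)_h=(\operatorname{div}u,q)$ for piecewise constant $q$. Moreover $\|\Pi u\|_{L^\infty}\lesssim\|u\|_{L^\infty}$, and
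$$\|u-\Pi u\|+\rho\|\nabla u-\nabla_h\Pi u\|\lesssim\rho^s\|u\|_s,\qquad s=1,2. \tag{4.5}$$

*Proof.* The identity $\langle jQ^{\mathsf T}u,\nu\rangle=j\langle u,N\rangle$ shows that $\Pi$ preserves the flux through each facet. The $L^\infty$ bound holds because the nodal basis functions are uniformly bounded.

By the divergence theorem,
$$\nabla_h\Pi u-\overline{\partial u}=\frac1{|T|}\int_{\partial T}\big((jQ^{\mathsf T}-I)u\big)\otimes\nu\,ds. \tag{4.6}$$
Lemma 4.1, (3.1) and (4.1) give $\|\nabla_h\Pi u-\overline{\nabla u}\|\lesssim\rho\|u\|_1$. Together with (4.2), this proves the gradient bound.

The mean of $u-\Pi u$ over a facet is that of $(I-jQ^{\mathsf T})u$. Hence (4.2) gives
$$\|u-\Pi u\|_T\lesssim h_T\|\partial(u-\Pi u)\|_T+\varepsilon_T\|u\|_{H^1(T)},$$
and the $L^2$ bound follows. ∎

**Lemma 4.4.** For an endomorphism field $S\in H^1(\Gamma)$ and $v\in V_h$,
$$|(S,\nabla_hv)+(\operatorname{div}S,v)|\lesssim\rho\|S\|_1\|v\|_h. \tag{4.7}$$
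Furthermore, for each $v\in V_h$ there is a vector field $z\in H^2(\Gamma)$ with
$$\|v-z\|+\rho\|z\|_1+\rho^2\|z\|_2\lesssim\rho\|v\|_h. \tag{4.8}$$

*Proof.* Put $\sigma=S\operatorname{cof}A$, so that $\sigma\nu=jSN$. By (4.1) and Green's formula on each curved simplex, the expression in (4.7) equals $\sum_T\int_{\partial T}\langle\sigma\nu,v\rangle\,ds$, up to an error $O(\rho\|S\|\|v\|_h)$. The field $Qv(x_F)$ is single valued, while $\sigma\nu$ changes sign across $F$. We may therefore subtract $Qv(x_F)$ from $v$ on each facet. Lemma 4.2 and (3.1) give (4.7).

Define $v^c\in H^1$ by
$$(\nabla v^c,\nabla y)+(v^c,y)=(\nabla_hv,\nabla y)+(v,y)\qquad\text{for all }y\in H^1 .$$
Then $\|v^c\|_1\lesssim\|v\|_h$. Choose $y$ with $\nabla^*\nabla y+y=v-v^c$. By (4.7),
$$\|v-v^c\|^2=(v,\nabla^*\nabla y)-(\nabla_hv,\nabla y)\lesssim\rho\|v\|_h\|v-v^c\| .$$
Expansion in eigenfields of $\nabla^*\nabla$ now shows that $z=(1+\rho^2\nabla^*\nabla)^{-1}v^c$ satisfies (4.8). ∎

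### 4.4. The connection error

For an $(n-1)$-form $\xi$ with values in skew endomorphisms, set
$$\Lambda(\xi)=\sum_T\Big(\int_T\langle\omega\wedge\xi\rangle+\int_{\partial T}\langle\beta,\xi\rangle\Big).$$
This measures the difference between the Levi-Civita connection and transport by unfolding. Although $\omega$ is only $O(\rho)$, the functional is of second order.

**Lemma 4.5.** $|\Lambda(\xi)|\lesssim\rho^2\|\xi\|_{W^{1,1}(\Gamma)}$.

*Proof.* The map $w\mapsto w\wedge\theta$ is a bijection from skew valued one-forms to vector valued two-forms. This is the algebraic fact behind the uniqueness of the Levi-Civita connection. Its adjoint is also bijective, so there is a vector valued $(n-2)$-form $y$ with
$$\xi^{ik}=\tfrac12(\theta^k\wedge y^i-\theta^i\wedge y^k).$$
The correspondence is parallel, so $\|y\|_{W^{1,1}}\lesssim\|\xi\|_{W^{1,1}}$.

Let $\eta=\theta-dx=O(\varepsilon_T)$. Since $\omega\wedge\theta=-d\eta$,
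$$\int_T\langle\omega\wedge\xi\rangle=-\int_T\langle d\eta\wedge y\rangle=-\int_{\partial T}\langle\eta\wedge y\rangle+O\big(\rho^2\|y\|_{W^{1,1}(T)}\big).$$
Along a facet we have $\theta=B\,dx$, so $\eta=(I-B^{-1})\theta$. Write
$$I-B^{-1}=\big(I-(BB^{\mathsf T})^{-1/2}\big)+(Q-I)B^{-1}=Y+\beta+Y',$$
where $Y$ is the first bracket. The remainder $Y'$ is even in $\nu$ and vanishes to second order at $A=I$.

The endomorphism $Y$ is single valued. Its contributions cancel, because adjacent simplices induce opposite orientations on their common facet. The term with $\beta$ is $-\int_{\partial T}\langle\beta,\xi\rangle$, and it cancels the boundary term of $\Lambda$.

Restricting an $(n-1)$-form to $\partial T$ produces one factor $\nu$. The term with $Y'$ is therefore a sum of odd coefficients of order two times components of $y$. By Lemma 4.1, its total contribution is
$$O\Big(\rho^2\int_\Gamma\mu|y|+\rho^3\|y\|_{W^{1,1}}\Big).$$
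In case (A) we have $\mu\lesssim\rho$. In case (B) we have $\|\mu\|\lesssim\rho$ and $W^{1,1}\subset L^2$. In both cases the claim follows. ∎

**Lemma 4.6.** For $u,z\in H^2(\Gamma)$,
$$|(\nabla_h\Pi u,\nabla_h\Pi z)_h-(\nabla u,\nabla z)|\lesssim\rho^2\|u\|_2\|z\|_2 .$$

*Proof.* By (4.5) and symmetry, it suffices to show that $(S,\nabla_h\Pi u-\nabla u)=O(\rho^2\|S\|_1\|u\|_2)$ for $S=\nabla z$. Write $\approx$ for equality up to this order, and put $\sigma=S\operatorname{cof}A$. By (4.1), (4.2), (4.5) and (4.6),
$$\begin{aligned}(S,\nabla_h\Pi u-\nabla u)&\approx\sum_T\int_T\langle\bar\sigma,\nabla_h\Pi u-\partial u-\omega u\rangle\,dx\\&=\sum_T\Big(\int_{\partial T}\langle\bar\sigma\nu,(jQ^{\mathsf T}-I)u\rangle\,ds-\int_T\langle\bar\sigma,\omega u\rangle\,dx\Big).\end{aligned}$$

We may replace $\bar\sigma$ by $\sigma$ in the last line. For the volume term this follows from $\|\sigma-\bar\sigma\|\lesssim\rho\|S\|_1$. For the boundary term, Lemma 4.1 applied to $(\sigma-\bar\sigma)\otimes u$ bounds the change by
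$$C\|\sigma-\bar\sigma\|\,\|(\mu+\rho)u\|+C\rho^2\|S\|_1\|u\|_1\approx0 .$$

Next, $jQ^{\mathsf T}-I=(j-1)I-\beta$ up to an even term of order two, which is negligible by Lemma 4.1. The contributions of $(j-1)\langle\sigma\nu,u\rangle$ cancel across facets. What remains is
$$-\sum_T\Big(\int_{\partial T}\langle\sigma\nu,\beta u\rangle\,ds+\int_T\langle\sigma,\omega u\rangle\,dx\Big)=-\Lambda(\xi),$$
where $\xi$ is the skew part of $\sum_k(Se_k\otimes u)\,{*\theta^k}$. This form is globally defined, and $\|\xi\|_{W^{1,1}}\lesssim\|S\|_1\|u\|_1$. Lemma 4.5 completes the proof. ∎

### 4.5. The curvature term

**Lemma 4.7.** In case (A) we have $|\delta_\zeta|\lesssim h_T^2$ for $T\supset\zeta$, and every smooth field $S$ of symmetric endomorphisms satisfies
$$\Big|\sum_\zeta\frac{\delta_\zeta}{k_\zeta}\sum_{T\supset\zeta}\int_\zeta\operatorname{tr}(P_\zeta S)-\int_\Gamma\operatorname{tr}(\operatorname{Ric}S)\Big|\lesssim\rho^2\|S\|_{W^{2,1}}. \tag{4.9}$$
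If $n=2$ and $J$ is the positive quarter turn, then every continuous, piecewise smooth $\chi$ satisfies
$$\sum_\zeta\delta_\zeta\chi(\zeta)-(K,\chi)=\Lambda(\tfrac12J\,d\chi). \tag{4.10}$$

*Proof.* Let $\Psi$ be a skew valued $(n-2)$-form and $D\Psi=d\Psi+[\omega\wedge\Psi]$ its exterior covariant derivative. Let $\Omega=d\omega+\omega\wedge\omega$ be the curvature. Stokes' theorem on $T$ and on its facets gives
$$\begin{aligned}\int_T\langle\omega\wedge D\Psi\rangle&=\int_T\langle\Omega\wedge\Psi\rangle-\int_{\partial T}\langle\omega\wedge\Psi\rangle+O\big(\rho^2\|\Psi\|_{L^1(T)}\big),\\ \int_F\langle\beta,D\Psi\rangle&=\int_{\partial F}\langle\beta,\Psi\rangle-\int_F\langle dQ\,Q^{\mathsf T}\wedge\Psi\rangle+O\big(\varepsilon_T\rho\|\Psi\|_{L^1(F)}\big).\end{aligned}$$
For $n=2$ the error terms are absent, because skew matrices commute. In case (A) they sum to $O(\rho^2\|\Psi\|_{W^{1,1}})$ by (4.2). The one-form $\omega+dQ\,Q^{\mathsf T}=(\nabla Q)Q^{\mathsf T}$ is single valued on $F$, so the facet integrals cancel. Up to these errors,
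$$\Lambda(D\Psi)=\int_\Gamma\langle\Omega\wedge\Psi\rangle+\sum_\zeta\int_\zeta\langle X_\zeta,\Psi\rangle,\qquad X_\zeta=\sum_i\big(\beta_{T_i,F_i}-\beta_{T_i,F_{i-1}}\big). \tag{4.11}$$
Here $T_1,\dots,T_{k_\zeta}$ are the simplices around $\zeta$ in cyclic order, and $F_i=T_i\cap T_{i+1}$. The normal plane of $\zeta$ is oriented by this order, and $\zeta$ is given the complementary orientation.

For $n=2$, the $i$th term of $X_\zeta$ is $J$ times the difference between the curved and the flat angle of $T_i$. Thus $X_\zeta=\delta_\zeta J$. Since $\Omega=-KJ\,\mathrm{vol}$, the choice $\Psi=\frac12\chi J$ gives (4.10).

Now assume (A). The curved dihedral angles at $\zeta$ sum to $2\pi$ and differ from the flat ones by $O(\varepsilon_T)$. By shape regularity, $k_\zeta$ is bounded and the $T_i$ have comparable diameters. Hence $|\delta_\zeta|\lesssim h_T^2$.

Because $Q$ is single valued, unfolding from $T_i$ to $T_{i+1}$ is the map $Q_{T_{i+1},F_i}^{-1}Q_{T_i,F_i}$. The product of these maps around $\zeta$ is $I+X_\zeta+O(h_T^4)$. It is also the flat holonomy $\exp(\delta_\zeta J_\zeta)$, where $J_\zeta$ is the quarter turn in the plane normal to $\zeta$ in $T_1$, extended by zero. Thus $X_\zeta=\delta_\zeta J_\zeta+O(h_T^4)$, and any simplex around $\zeta$ may serve as $T_1$.

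Let $E_{kl}=e_l\otimes e_k-e_k\otimes e_l$, and choose
$$\Psi=\tfrac12\sum_{k<l}(SE_{kl}+E_{kl}S)\,{*(\theta^k\wedge\theta^l)} .$$
This does not depend on the frame. We have
$$\langle\Omega\wedge\Psi\rangle=-\sum_{k,l}\langle\Omega(e_k,e_l)e_l,Se_k\rangle\,\mathrm{vol}=-\operatorname{tr}(\operatorname{Ric}S)\,\mathrm{vol}.$$
In a frame adapted to $\zeta$, one sees that the restriction of $\langle J_\zeta,\Psi\rangle$ to $\zeta$ is $\operatorname{tr}(P_\zeta S)+O(h_T^2|S|)$ times the flat measure. The errors at the hinge are therefore $O(h_T^4\|S\|_{L^1(\zeta)})$. Two applications of (4.2) bound this by $Ch_T^2\|S\|_{W^{2,1}(T)}$. Now (4.11) and Lemma 4.5 give (4.9). ∎

By (4.10) and Lemma 4.5, the angle defects of any inscribed triangulation converge weakly to $K$ at the rate $(\max R_T)^2$.

**Lemma 4.8.** For $v,w\in V_h$ and $u,z\in H^2(\Gamma)$,
$$|c_h(v,w)|\lesssim\|v\|_h\|w\|_h,\qquad|c_h(v,v)|\lesssim\|v\|\|v\|_h+\rho^{1/2}\|v\|_h^2, \tag{4.12}$$
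$$|c_h(\Pi u,\Pi z)-(\operatorname{Ric}u,z)|\lesssim\rho^2\|u\|_2\|z\|_2, \tag{4.13}$$
$$|c_h(\Pi u,v)-(\operatorname{Ric}u,v)|\lesssim\rho\|u\|_2\|v\|_h. \tag{4.14}$$

*Proof.* By density we may take $u$ and $z$ smooth.

*Case (A).* Lemma 4.7 and scaling give $|c_h(v,w)|\lesssim\|v\|\|w\|$, which implies (4.12). For $\zeta\subset F\subset T$, the trace inequalities give
$$h_T^2\|\varphi\|_\zeta^2\lesssim\|\varphi\|_T^2+h_T^2\|\partial\varphi\|_T^2+h_T^3\|\partial\varphi\|_F^2 .$$
Take $\varphi=u-\Pi u$. In the last term use
$$|\partial\varphi|\lesssim|\nabla u-\nabla_h\Pi u|+\rho(|u|+|\nabla u|),$$
and apply the trace inequality once more. With (4.5) we obtain
$$\sum_T\sum_{\zeta\subset T}h_T^2\|u-\Pi u\|_\zeta^2\lesssim\rho^4\|u\|_2^2 .$$
In the same way, $\sum_T\sum_{\zeta\subset T}h_T^2\|u\|_\zeta^2\lesssim\|u\|_2^2$. We may thus replace $\Pi u,\Pi z$ by $u,z$ in (3.2), at a cost $O(\rho^2\|u\|_2\|z\|_2)$. Then (4.9), with $S$ the symmetric part of $u\otimes z$, gives (4.13).

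*Case (B).* If $\chi$ is continuous and piecewise linear, Lemma 4.1 gives
$$|\Lambda(J\,d\chi)|\lesssim\int_\Gamma(\mu+\rho)|\nabla_h\chi|\lesssim\rho\|\nabla_h\chi\| .$$
Testing (3.3) with $\kappa_h$ and using (4.10), we get $\|\kappa_h\|+\rho\|\nabla_h\kappa_h\|\lesssim1$.

Let $\chi$ now be smooth, with nodal interpolant $I_h\chi$. On every triangle,
$$\|\chi-I_h\chi\|_T\lesssim h_T^2\|\partial^2\chi\|_T,\qquad\|\partial(\chi-I_h\chi)\|_T\lesssim R_T\|\partial^2\chi\|_T ;$$
the first bound follows by affine scaling and the second is the circumradius estimate [13]. By (3.3) and (4.10),
$$(\kappa_h,\chi)_h-(K,\chi)=(\kappa_h,\chi-I_h\chi)_h-\rho^2(\nabla_h\kappa_h,\nabla_hI_h\chi)_h+\Lambda(\tfrac12J\,d\chi).$$
Here
$$(\nabla_h\kappa_h,\nabla_hI_h\chi)_h=-(\kappa_h,\Delta\chi)+O(\rho\|\nabla_h\kappa_h\|\|\chi\|_2)=O(\|\chi\|_2).$$
So all three terms are $O(\rho^2\|\chi\|_2)$.

The Gagliardo–Nirenberg inequality controls the truncation:
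$$\|K_h-\kappa_h\|_{L^1}\le\rho^3\|\kappa_h\|_{L^3}^3\lesssim\rho^3\|\kappa_h\|^2\|\kappa_h\|_1\lesssim\rho^2 .$$
Since $H^2\subset L^\infty$, we conclude that
$$\|K_h\|\lesssim1,\qquad|(K_h,\chi)_h-(K,\chi)|\lesssim\rho^2\|\chi\|_2 .$$
Take $\chi=\langle u,z\rangle$ and recall that $H^2$ is an algebra. With Lemma 4.3 this gives (4.13).

For $v\in V_h$, let $z$ be as in (4.8). Ladyzhenskaya's inequality gives
$$\int_\Gamma|K_h||v|^2\lesssim\|K_h\|\|z\|_{L^4}^2+\rho^{-3/2}\|v-z\|^2\lesssim\|v\|\|v\|_h+\rho^{1/2}\|v\|_h^2 .$$
This implies (4.12).

*Proof of (4.14).* Put $\ell(v)=c_h(\Pi u,v)-(\operatorname{Ric}u,v)$. In both cases $|\ell(v)|\lesssim\|u\|_2\|v\|$; in case (B) this uses $\|K_h\|\|\Pi u\|_{L^\infty}\lesssim\|u\|_2$. With $z$ from (4.8), we obtain from (4.5) and (4.13)
$$|\ell(v)|\le|\ell(v-\Pi z)|+|\ell(\Pi z)|\lesssim\|u\|_2\big(\|v-\Pi z\|+\rho^2\|z\|_2\big)\lesssim\rho\|u\|_2\|v\|_h .\qquad∎$$

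### 4.6. Energy and $L^2$ error estimates

By (4.12), for small $\rho$ there is a constant $C_1$ such that
$$a_h(v,v)\ge\tfrac12\|v\|_h^2-C_1(v,v)_h\qquad\text{for all }v\in V_h. \tag{4.15}$$

**Lemma 4.9.** Suppose that $b_h(v,v)\gtrsim\|v\|_h^2$ on $Z_h$. Then (3.4) has a unique solution, and
$$\|u-u_h\|+\rho\|\nabla u-\nabla_hu_h\|+\rho\|p-p_h\|\lesssim\rho^2\|f\|. \tag{4.16}$$

*Proof.* For $q\in M_h$, let $q_0$ be its mean on $\Gamma$ and put $y=\nabla\Delta^{-1}(q-q_0)$. By Lemma 4.3,
$$(q,\operatorname{div}_h\Pi y)_h=\|q-q_0\|^2\gtrsim\|q\|^2,\qquad\|\Pi y\|_h\lesssim\|q\| .$$
Thus the inf-sup condition holds uniformly, and (3.4) is uniquely solvable.

Define the residual
$$r(v)=b_h(\Pi u,v)-(p,\operatorname{div}_hv)_h-(f,v)_h .$$
Apply (4.7) with $S=\nabla u-pI$, and use (4.5), (4.14) and (2.2). This gives
$$|r(v)|\lesssim\rho\|f\|\|v\|_h\qquad\text{for all }v\in V_h .$$
The error $e=\Pi u-u_h$ lies in $Z_h$ and satisfies
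$$b_h(e,v)-(\bar p-p_h,\operatorname{div}_hv)_h=r(v).$$
Taking $v=e$ gives $\|e\|_h\lesssim\rho\|f\|$. The inf-sup condition then bounds the pressure error, since the mean of $\bar p$ on $\Gamma_h$ is $O(\rho^2\|p\|)$.

For the $L^2$ bound, let $z$ be the velocity solving (2.1) with load $e$, and let $r'$ be its residual. Since $e$ and $\Pi z$ lie in $Z_h$,
$$(e,e)_h=b_h(e,\Pi z)-r'(e)=b_h(\Pi u,\Pi z)-(f,\Pi z)_h-r'(e).$$
The last term is $O(\rho\|e\|\|e\|_h)=O(\rho^2\|e\|\|f\|)$. By Lemma 4.6, (4.13) and (4.5), the first two terms equal $b(u,z)-(f,z)=0$ up to $O(\rho^2\|f\|\|e\|)$. Hence $\|e\|\lesssim\rho^2\|f\|$, and (4.5) completes the proof. ∎

It remains to verify coercivity. We deduce it from spectral convergence.

**Theorem 4.10.** Let $\alpha>0$. There are $\rho_0>0$ and $C$, depending only on $(\Gamma,g)$, $C_0$ and $\alpha$, with the following property. On every $\rho$-admissible mesh with $\rho\le\rho_0$, problem (3.4) has a unique solution, $\operatorname{div}_hu_h=0$, and
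$$\|u-u_h\|+\rho\|\nabla u-\nabla_hu_h\|+\rho\|p-p_h\|\le C\rho^2\|f\| .$$
Moreover, for all $k\ge1$,
$$\Big|\frac1{\alpha+\lambda_k}-\frac1{\alpha+\lambda_{k,h}}\Big|\le C\rho^2. \tag{4.17}$$

*Proof.* First take $\alpha=C_1$. By (4.15), Lemma 4.9 applies. The solution operators $\mathcal Sf=u$ and $\mathcal S_hf=u_h$ therefore differ by $O(\rho^2)$ in the $L^2$ operator norm.

The operators $\mathcal S_h$ and $(\det A)^{1/2}\mathcal S(\det A)^{-1/2}$ are compact, nonnegative and self-adjoint for $(\cdot,\cdot)_h$. They too differ by $O(\rho^2)$. The min-max principle gives (4.17) for $\alpha=C_1$.

Since $\lambda_1\ge0$, it follows that $\lambda_{1,h}\ge-C\rho^2$. For any fixed $\alpha>0$ and small $\rho$, we thus have $b_h(v,v)\ge\frac\alpha2(v,v)_h$ on $Z_h$. Combined with (4.15), this gives $b_h(v,v)\gtrsim\|v\|_h^2$ on $Z_h$. The same argument now applies to this $\alpha$. ∎

In particular, $|\lambda_k-\lambda_{k,h}|=O(\rho^2)$ for each $k$. If $c_h$ and the divergence constraint are omitted, the same proofs give the same rates for the Bochner Laplacian. Thus the discretization of [24] converges under the circumradius condition alone.

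## 5. Killing fields and the Navier–Stokes equations

For $\alpha=0$, the Stokes problem determines $u$ only modulo $\mathcal K$, whose dimension is usually unknown. As in [2], we filter out the small eigenvalues. Let $v_k$ be $(\cdot,\cdot)_h$-orthonormal discrete eigenfields.

**Corollary 5.1.** For small $\rho$, exactly $\dim\mathcal K$ of the $\lambda_{k,h}$ are less than $\rho$. Let $u\perp\mathcal K$ solve (2.1) with $\alpha=0$ and with the Killing component of $f$ removed. Then
$$\Big\|u-\sum_{\lambda_{k,h}\ge\rho}\lambda_{k,h}^{-1}(f,v_k)_h\,v_k\Big\|\lesssim\rho^2\|f\| .$$

*Proof.* The first claim follows from (4.17). Take $\mathcal S$ and $\mathcal S_h$ for $\alpha=1$. Let $\phi(s)=0$ near $s=1$, and $\phi(s)=s/(1-s)$ near the rest of the spectrum of $\mathcal S$. The two fields are then $\phi(\mathcal S)f$ and $\phi(\mathcal S_h)f$. The Cauchy integral over a fixed contour bounds their difference by $C\|\mathcal S-\mathcal S_h\|\,\|f\|$. ∎

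Now consider, on $(0,t_0)$, the Navier–Stokes equations
$$\partial_tu+\nabla_uu-\frac2{\mathrm{Re}}\operatorname{div}\operatorname{Def}u+\nabla p=f,\qquad\operatorname{div}u=0. \tag{5.1}$$
Put $W(u)=\nabla u-(\nabla u)^{\mathsf T}$, so that $\nabla_uu=W(u)u+\frac12\nabla|u|^2$. Define $W_h$ in the same way with $\nabla_h$. We seek $u_h(t)\in Z_h$ with $u_h(0)=\Pi u(0)$ and
$$(\partial_tu_h,v)_h+\mathrm{Re}^{-1}a_h(u_h,v)+(W_h(u_h)u_h,v)_h=(f,v)_h\qquad\text{for all }v\in Z_h. \tag{5.2}$$

**Theorem 5.2.** Let $(u,p)$ solve (5.1) with
$$u\in L^\infty(0,t_0;H^2\cap L^\infty),\qquad\partial_tu\in L^2(0,t_0;H^1),\qquad p\in L^2(0,t_0;H^1).$$
On every $\rho$-admissible mesh with $\rho$ small, (5.2) has a unique solution on $[0,t_0]$, and
$$\sup_{t\le t_0}\|u-u_h\|^2+\int_0^{t_0}\|\nabla u-\nabla_hu_h\|^2\,dt\le C\rho^2 .$$
The constant depends only on $(\Gamma,g)$, $C_0$, $\mathrm{Re}$, $t_0$ and the stated norms.

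*Proof.* Since $W_h$ is skew, the convective term vanishes for $v=u_h$. With (4.15), this excludes blow-up of the ordinary differential equation (5.2).

Lemma 4.3 gives $\|u-\Pi u\|_{L^4}^2\lesssim\rho^2\|u\|_{L^\infty}\|u\|_2$. Also $\|\nabla u\|_{L^4}^2\lesssim\|u\|_{L^\infty}\|u\|_2$. Therefore
$$\|W_h(\Pi u)\Pi u-W(u)u\|\lesssim\|\nabla_h\Pi u-\nabla u\|\,\|\Pi u\|_{L^\infty}+\|\nabla u\|_{L^4}\|\Pi u-u\|_{L^4}\le C\rho .$$
Use this together with (4.5), (4.14), and (4.7) for $S=\mathrm{Re}^{-1}\nabla u-(p+\frac12|u|^2)I$. It follows that $\Pi u$ satisfies (5.2) up to a residual $r$ with
$$|r(v)|\le C\rho\,(1+\|\partial_tu\|_1+\|p\|_1)\|v\|_h .$$

Put $e=\Pi u-u_h$. Then
$$W_h(\Pi u)\Pi u-W_h(u_h)u_h=W_h(e)\Pi u+W_h(u_h)e,$$
and the last term is orthogonal to $e$. Hence
$$\frac12\frac d{dt}(e,e)_h+\mathrm{Re}^{-1}a_h(e,e)=r(e)-(W_h(e)\Pi u,e)_h\le r(e)+C\|e\|_h\|e\| .$$
The claim follows from (4.15), Young's and Gronwall's inequalities, and (4.5). ∎

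The proof uses no inverse estimate and no discrete Sobolev inequality, so it applies to the meshes of case (B).

## 6. Sharpness

Oswald [21] showed that the flat Crouzeix–Raviart method can fail on distorted meshes. On curved surfaces, the edge lengths themselves do not determine the solution more accurately than Theorem 4.10 asserts.

**Proposition 6.1.** For every small $R>0$ there are meshes with $\max h_T\to0$ and $\max R_T\to R$, each of which satisfies (B), with $\rho=\max R_T$ and a uniform $C_0$, for two flat tori $\Gamma$ and $\Gamma'$. The tori belong to a fixed compact family, and
$$\lambda_3(\Gamma)-\lambda_3(\Gamma')\to R^2/4 .$$
Any approximation of $\lambda_3$ computed from the edge lengths therefore has error at least $R^2/8-o(1)$ on one of the two tori.

*Proof.* Let $\Gamma=S^1\times(\mathbb R/4\pi\mathbb Z)$, where $S^1\subset\mathbb R^2$ is the unit circle. Inscribe a Schwarz lantern, consisting of an even number of regular $m$-gons at spacing $d$, each rotated by $\pi/m$ relative to the previous one. Put $s=1-\cos(\pi/m)$. All triangles are isosceles, with base $b=2\sin(\pi/m)$ and height $H=(d^2+s^2)^{1/2}$. Their circumradius is
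$$\frac{b^2}{8H}+\frac H2=\frac{s(2-s)}{2H}+\frac H2 .$$

Let $m\to\infty$, and choose $d$ so that $s/H\to R$. The diameters tend to zero and the circumradius tends to $R$. The local argument of Lemma 3.2(ii) shows that the mesh satisfies (B) for $\Gamma$.

The lantern is itself isometric to the rectangular flat torus $\Gamma'$ with sides $mb$ and $4\pi H/d$. These tend to $2\pi$ and $4\pi(1-R^2)^{-1/2}$. The mesh satisfies (B) for $\Gamma'$ with $G=I$.

On a rectangular flat torus with longer side $L$, the Stokes eigenvalues begin with $0,0,(2\pi/L)^2$. Thus $\lambda_3(\Gamma)=1/4$ and $\lambda_3(\Gamma')\to(1-R^2)/4$. ∎

## 7. Conclusion

With a curvature term computed from angle defects, the Crouzeix–Raviart pair solves the Stokes problem on a closed manifold from edge lengths alone, at the optimal orders. On surfaces the only quantity that must be small for an inscribed mesh is the largest circumradius, and the resulting eigenvalue rate is the best that these data allow.

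In dimension three and higher our analysis still requires shape regularity. We have not treated manifolds with boundary or second order $L^2$ estimates for the Navier–Stokes equations, and we report no computations.
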